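\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mrst}{Main Result}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Wp}{\mathcal W_p}
\newcommand{\Wt}{\mathcal W_2}
\newcommand{\Wo}{\mathcal W_1}
\newcommand{\K}{\mathcal K}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Isometries of Hilbertian Wasserstein spaces]
{Isometries of Hilbertian Wasserstein spaces:\\ a short proof via two-point measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geh\'er, Titkos and Virosztek determined the isometries of the Wasserstein space $\Wp(E)$, where $E$ is a separable real Hilbert space and $0<p<\infty$. We give a short and elementary proof of their theorem. Once Dirac measures are fixed, all exponents $p\neq2$ are settled together: by the equality case of Clarkson's inequality, a two-point measure is determined by its distances from three Dirac measures. For $p=2$ we obtain the rotation directly from the distances between two-point measures, without Uhlhorn's theorem or Kloeckner's finite-dimensional classification. We also give a short proof that $\Wo(M)$ is rigid when $M$ satisfies the strict triangle inequality.
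\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s:intro}

Every isometry of a complete separable metric space $M$ acts on the Wasserstein space $\Wp(M)$ by push-forward, and one would like to know when there are no other isometries. Kloeckner \cite{K} found that $\Wt(\R^n)$ has more. For $n\geq2$ the additional ones come from rotating each measure about its barycenter, and for $n=1$ there is also an exotic flow which changes the shape of measures. Geh\'er, Titkos and Virosztek \cite{GTV1} showed that on the real line these phenomena disappear for $p\geq1$, $p\neq2$.

Our subject is their subsequent paper \cite{GTV2}, which treats separable Hilbert spaces and all $p>0$. Its proof has four branches. If $p\geq1$ is not an even integer, the atoms of $\mu$ are recovered from finite differences of order $2\lceil p/2\rceil$ of the potential $x\mapsto\int\norm{x-y}^p\dd\mu(y)$. For $p=4,6,\dots$, a moment computation reduces the problem to the theorem of \cite{GTV1}. The case $p=2$ is deduced from Uhlhorn's theorem on orthogonality preserving maps and from Kloeckner's classification, which in turn uses the Radon transform and induction on the dimension. The case $p<1$ rests on a description of all pairs of measures with a unique metric midpoint.

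Parts of this result have since been recovered in more general finite-dimensional settings. Balogh, Str\"oher, Titkos and Virosztek \cite{BSTV2} treat smooth strictly convex norms on $\R^n$ for $p\geq1$, $p\neq2$, using \cite{GTV1} and induction on the dimension. Lenze \cite{Le} treats Riemannian manifolds for $p=2$, using tangent cones, lifts of orbifold isometries and the de Rham decomposition.

The purpose of this note is to prove the theorem of \cite{GTV2}
\begin{itemize}
\item[-] \emph{with one inequality in place of the three branches for $p\neq2$, and}
\item[-] \emph{without relying on any earlier classification of isometries.}
\end{itemize}

\begin{mrst}
\emph{Let $E\neq\{0\}$ be a separable real Hilbert space, let $0<p<\infty$, and let $\Phi$ be an isometry of $\Wp(E)$.}
\begin{itemize}
\item[(a)] \emph{If $p\neq2$, then $\Phi=\psi_\#$ for an affine isometry $\psi$ of $E$.}
\item[(b)] \emph{If $p=2$ and $2\leq\dim E\leq\infty$, then there are an affine isometry $\psi$ and a linear isometry $R$ of $E$ such that}
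\[
\Phi(\mu)=\big(\psi\circ t_{m(\mu)}\circ R\circ t_{m(\mu)}^{-1}\big)_\#\mu\qquad(\mu\in\Wt(E)).
\]
\emph{Here $m(\mu)$ is the barycenter of $\mu$, and $t_v(x)=x+v$.}
\end{itemize}
\end{mrst}

The Main Result of \cite{GTV2} is (a) for $\dim E\geq2$ and (b) for $\dim E=\infty$. The remaining cases are also known \cite{GTV1,GTV2,K}, and our argument covers them with no extra work.

The proof follows the action of $\Phi$ on measures supported on at most two points. At the beginning of Section \ref{s:hilbert} we reduce to isometries that fix the Dirac measures, and show that such an isometry is the identity if it also fixes the two-point measures. The main new observation is Lemma \ref{lem:clarkson} in Subsection \ref{ss:not2}: for $p\neq2$, a measure on $\{a,b\}$ is determined within the whole of $\Wp(E)$ by its distances from $\delta_a$, $\delta_b$ and $\delta_{(a+b)/2}$. Part (a) follows at once. In Subsection \ref{ss:2} we prove (b). There a single identity, \eqref{eq:key}, produces $R$ and excludes the exotic flow. Section \ref{s:strict}, which is not needed for the Main Result, reproves the rigidity theorem of \cite{GTV2} for spaces with the strict triangle inequality.

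Several ingredients come from earlier work. Lemmas \ref{lem:convex}, \ref{lem:half} and \ref{lem:ort} are versions of \cite[Lemmas 3.5, 3.17 and 3.15]{GTV2}, and the last of these goes back to \cite[Lemma 6.2]{K}. The Appendix contains short complete proofs of all three. Product couplings are used to recognise Dirac measures in \cite[Section 2]{BSTV2}. Betweenness arguments related to Lemma \ref{lem:concave} appear in \cite{CGKS}, for the endpoint of a half-line, and in \cite[Lemma 3.3]{BSTV1}. The inequality in Lemma \ref{lem:clarkson} is Clarkson's \cite{C}, and equality cases of such inequalities were used by Lamperti \cite{La} to find the isometries of $L^p$. For $p=2$, the passage to measures on lines, the exponential parametrisation of two-point measures and the idea of comparing non-orthogonal subspaces are due to Kloeckner \cite{K}.

We now fix notation. For a complete separable metric space $(M,\rho)$, the space $\Wp(M)$ consists of the Borel probability measures with finite $p$-th moment, with the metric
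\[
d(\mu,\nu)=\big(\inf\Ex\,\rho(X,Y)^p\big)^{\min\{1/p,1\}}.
\]
The infimum is over all \emph{couplings}, that is, pairs of random variables $X\sim\mu$, $Y\sim\nu$. In particular, $d(\mu,\delta_x)$ determines $\int\rho(x,y)^p\dd\mu(y)$. An \emph{isometry} is a distance preserving bijection, and $\psi_\#\mu=\mu\circ\psi^{-1}$. A \emph{two-point measure} is a probability measure whose support has exactly two elements. We say that $\rho$ satisfies the \emph{strict triangle inequality} if
\begin{equation}\label{eq:strict}
\rho(x,y)<\rho(x,z)+\rho(z,y)\qquad(z\notin\{x,y\}).
\end{equation}
If $0<p<1$ and $\rho$ is any metric, then $\rho^p$ satisfies \eqref{eq:strict}, and $\Wp(M,\rho)=\Wo(M,\rho^p)$.

We use only the following standard facts.
\begin{itemize}
\item[(F1)] The infimum defining $d$ is attained, and finitely supported measures are dense in $\Wo(M)$ \cite[Theorems 4.1 and 6.18]{V2}.
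\item[(F2)] (Cram\'er--Wold) A Borel probability measure on $E$ is determined by its values on closed half-spaces, since these determine its characteristic function \cite[Chapter VI]{P}.
\item[(F3)] Each measure in $\Wt(\R)$ is the law of a unique nondecreasing right-continuous function in $L^2(0,1)$, its quantile function. For two measures with quantile functions $q$ and $r$, the maximum of $\Ex\,XY$ over all couplings is $\int_0^1qr$ \cite[Theorem 2.18]{V1}.
\item[(F4)] A map $T$ between convex cones in Hilbert spaces that preserves inner products is additive and positively homogeneous. (Expand $\norm{T(x+\lambda y)-Tx-\lambda Ty}^2$.) In particular, every isometry of $E$ is affine.
\end{itemize}

\section{The isometries of $\Wp(E)$ for $0<p<\infty$}\label{s:hilbert}

We begin by describing Dirac measures in metric terms. The first lemma covers $p\geq1$ and is proved in the Appendix. The second covers $p<1$.

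\begin{lemma}\label{lem:convex}
Let $p\geq1$. Then $\mu\in\Wp(E)$ is a Dirac measure if and only if for every $\nu\in\Wp(E)$ there is an $\eta\in\Wp(E)$ with $d(\mu,\nu)=d(\nu,\eta)=\frac12d(\mu,\eta)$.
\end{lemma}

\begin{lemma}\label{lem:concave}
Let $(M,\rho)$ satisfy \eqref{eq:strict}. Then $\mu\in\Wo(M)$ is a Dirac measure if and only if $d(\nu,\eta)<d(\nu,\mu)+d(\mu,\eta)$ for all $\nu,\eta\in\Wo(M)\setminus\{\mu\}$.
\end{lemma}

\begin{proof}
Let $\mu=\delta_x$, and take $Y\sim\nu$ and $Z\sim\eta$ independent. With positive probability both differ from $x$, so \eqref{eq:strict} gives
\[
d(\nu,\eta)\leq\Ex\,\rho(Y,Z)<\Ex\,\rho(Y,x)+\Ex\,\rho(x,Z)=d(\nu,\mu)+d(\mu,\eta).
\]
If $\mu$ is not a Dirac measure, condition it on a set of measure $\lambda\in(0,1)$ and on its complement. This gives $\mu=(1-\lambda)\nu+\lambda\eta$ with $\nu,\eta\neq\mu$. Leaving the common mass in place, we get $d(\nu,\mu)\leq\lambda d(\nu,\eta)$ and $d(\mu,\eta)\leq(1-\lambda)d(\nu,\eta)$, so the strict inequality fails.
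\end{proof}

\begin{corollary}\label{cor:dirac}
Let $\Phi$ be an isometry of $\Wp(E)$ with $0<p<\infty$, or of $\Wo(M)$ with $M$ satisfying \eqref{eq:strict}. There is an isometry $\psi$ of the underlying space such that $\psi_\#^{-1}\circ\Phi$ fixes every Dirac measure.
\end{corollary}

\begin{proof}
By the two lemmas, $\Phi$ and $\Phi^{-1}$ preserve the set of Dirac measures. The bijection defined by $\Phi(\delta_x)=\delta_{\psi(x)}$ preserves distances, because $d(\delta_x,\delta_y)$ is a fixed positive power of the distance between $x$ and $y$.
\end{proof}

Distances from two-point measures give the masses of half-spaces. Together with (F2) this yields the next lemma; see the Appendix for the proof.

\begin{lemma}\label{lem:half}
Let $0<p<\infty$. An isometry of $\Wp(E)$ that fixes all Dirac measures and all two-point measures is the identity.
\end{lemma}

\subsection{The case of $p\neq2$ -- three distances determine a two-point measure}\label{ss:not2}

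We look for a function of constant sign that vanishes at exactly two given points, and whose integral can be read off from distances to Dirac measures. Clarkson's inequality provides one.

\begin{lemma}\label{lem:clarkson}
Let $0<p<\infty$, $p\neq2$. Let $a,b\in E$ be distinct, and put $c=(a+b)/2$. If $\mu$ is supported in $\{a,b\}$, and $\nu\in\Wp(E)$ satisfies $d(\nu,\delta_x)=d(\mu,\delta_x)$ for $x=a,b,c$, then $\nu=\mu$.
\end{lemma}

\begin{proof}
Put $r=\norm{a-b}/2$ and
\[
f(y)=\norm{y-a}^p+\norm{y-b}^p-2^{p-1}\big(\norm{y-c}^p+r^p\big)\qquad(y\in E).
\]
Then $f(a)=f(b)=0$. Let $y\notin\{a,b\}$. If $p<2$, the function $t\mapsto t^{p/2}$ is concave, and it is strictly subadditive on $(0,\infty)$. Hence, by the parallelogram law,
\begin{align*}
\norm{y-a}^p+\norm{y-b}^p&>\big(\norm{y-a}^2+\norm{y-b}^2\big)^{p/2}\\
&=2^p\left(\frac{\norm{y-c}^2+r^2}{2}\right)^{p/2}\geq2^{p-1}\big(\norm{y-c}^p+r^p\big).
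\end{align*}
If $p>2$, both inequalities are reversed. Thus $(2-p)f>0$ outside $\{a,b\}$.

The hypothesis gives $\int f\dd\nu=\int f\dd\mu=0$, so $\nu$ is supported in $\{a,b\}$. Now $d(\nu,\delta_a)=d(\mu,\delta_a)$ says that $\nu(\{b\})=\mu(\{b\})$.
\end{proof}

\begin{theorem}\label{thm:not2}
Let $0<p<\infty$, $p\neq2$. Every isometry $\Phi$ of $\Wp(E)$ equals $\psi_\#$ for an affine isometry $\psi$ of $E$.
\end{theorem}

\begin{proof}
Take $\psi$ from Corollary \ref{cor:dirac}. The isometry $\psi_\#^{-1}\circ\Phi$ fixes the Dirac measures. It therefore fixes the two-point measures by Lemma \ref{lem:clarkson}, and is the identity by Lemma \ref{lem:half}.
\end{proof}

For $p=2$ the function $f$ vanishes identically, so this exponent needs its own argument.

\subsection{The case of $p=2$ -- recovery of the rotation}\label{ss:2}

Write $m(\mu)=\int x\dd\mu(x)$ and $\mu^\circ=(t_{-m(\mu)})_\#\mu$. Subtracting the means in an arbitrary coupling shows that
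\begin{equation}\label{eq:split}
d(\mu,\nu)^2=\norm{m(\mu)-m(\nu)}^2+d(\mu^\circ,\nu^\circ)^2.
\end{equation}
Consequently, each linear isometry $R$ of $E$ gives an isometry of $\Wt(E)$,
\[
\Theta_R(\mu)=(t_{m(\mu)})_\#R_\#\mu^\circ.
\]

Suppose that an isometry $\Phi$ of $\Wt(E)$ fixes the Dirac measures. By \eqref{eq:split}, the unique Dirac measure nearest to $\mu$ is $\delta_{m(\mu)}$, so $\Phi$ preserves barycenters. Since $d(\Phi(\mu),\Phi(\mu^\circ))=d(\mu,\mu^\circ)=\norm{m(\mu)}$, another use of \eqref{eq:split} gives
\begin{equation}\label{eq:centre}
\Phi(\mu)=(t_{m(\mu)})_\#\Phi(\mu^\circ).
\end{equation}
It therefore suffices to study the bijection that $\Phi$ induces on $\K=\{\mu\in\Wt(E)\colon m(\mu)=0\}$.

\begin{definition}[Maximal covariance]
For $\mu,\nu\in\K$ put
\[
C(\mu,\nu)=\max_{X\sim\mu,\,Y\sim\nu}\Ex\inner XY=\tfrac12\big(d(\mu,\delta_0)^2+d(\nu,\delta_0)^2-d(\mu,\nu)^2\big).
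\]
\end{definition}

The second expression shows that $\Phi$ preserves $C$. Let $V(\mu)$ be the closed linear span of $\supp(\mu)$. The following criterion is proved in the Appendix.

\begin{lemma}\label{lem:ort}
For $\mu,\nu\in\K$ we have $C(\mu,\nu)=0$ if and only if $V(\mu)\perp V(\nu)$.
\end{lemma}

Let $S$ be the unit sphere of $E$, and for $u\in S$ put $\K_u=\{\mu\in\K\colon V(\mu)\subseteq\R u\}$. Let $Q\subset L^2(0,1)$ be the convex cone of nondecreasing right-continuous functions with mean zero, and write $[q,u]$ for the law of the $E$-valued function $qu$. By (F3), the map $q\mapsto[q,u]$ is a bijection from $Q$ onto $\K_u$, and
\begin{equation}\label{eq:lines}
C([q,u],[r,v])=\inner uv\int_0^1qr\qquad\text{if }\inner uv\geq0.
\end{equation}

\begin{lemma}\label{lem:lines}
Let $\Phi$ be an isometry of $\Wt(E)$ that fixes the Dirac measures. Then $\Phi$ permutes the sets $\K_u$. On each $\K_u$ it commutes with the dilations $x\mapsto\lambda x$, $\lambda>0$, and it maps the two-point measures in $\K_u$ onto those in $\Phi(\K_u)$.
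\end{lemma}

\begin{proof}
By Lemma \ref{lem:ort}, we have $V(\nu)\subseteq V(\mu)$ if and only if every $\eta\in\K$ with $C(\mu,\eta)=0$ also satisfies $C(\nu,\eta)=0$. (For sufficiency, test with $\eta=\frac12(\delta_x+\delta_{-x})$, $x\perp V(\mu)$.) So $\Phi$ and $\Phi^{-1}$ preserve this inclusion. The lines are the minimal nonzero subspaces of the form $V(\mu)$, and $\K_u=\{\nu\in\K\colon V(\nu)\subseteq V(\mu)\}$ when $V(\mu)=\R u$. Hence $\Phi$ permutes the sets $\K_u$.

If $\Phi(\K_u)=\K_v$, write $\Phi([q,u])=[Tq,v]$. By \eqref{eq:lines}, the bijection $T\colon Q\to Q$ preserves inner products, so it is additive and positively homogeneous by (F4). This gives the claim on dilations, and shows that $T$ permutes the extreme rays of $Q$.

It remains to see that a nonzero $q\in Q$ spans an extreme ray exactly when it takes two values. If it takes two values and $q=q_1+q_2$ in $Q$, then each $q_i$ is constant on both intervals on which $q$ is constant. Having mean zero, it is a multiple of $q$. If instead $q$ takes values $\alpha<\beta<\gamma$, subtract from $\max\{q,\beta\}$ and $\min\{q,\beta\}$ their means. This gives two elements of $Q$ with sum $q$, neither of which is a multiple of $q$.
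\end{proof}

Next we compute $C$ on two-point measures. A centered measure on $\R$ with atoms $\alpha>0>-\beta$ has variance $\alpha\beta$. So the two-point measures in $\K_u$ at distance $1$ from $\delta_0$ are
\[
\zeta_{s,u}=\frac{e^{-s}\,\delta_{e^su}+e^s\,\delta_{-e^{-s}u}}{e^s+e^{-s}}\qquad(s\in\R).
\]
Note that $\zeta_{s,u}=\zeta_{-s,-u}$. Write $\zeta_{s,u}=[q_s,u]$. The function $q_s+e^{-s}$ has integral $e^{-s}$, and if $s\geq t$, then $q_t=e^t$ wherever this function is nonzero. Hence $\int q_sq_t=\int(q_s+e^{-s})q_t=e^{t-s}$ for $s\geq t$, and \eqref{eq:lines} yields
\begin{equation}\label{eq:kernel}
C(\zeta_{s,u},\zeta_{t,v})=
\begin{cases}
\inner uv\,e^{-|s-t|}&\text{if }\inner uv\geq0,\\
-\inner uv\,e^{-|s+t|}&\text{if }\inner uv\leq0.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:2}
Let $2\leq\dim E\leq\infty$. Every isometry $\Phi$ of $\Wt(E)$ equals $\psi_\#\circ\Theta_R$ for an affine isometry $\psi$ and a linear isometry $R$ of $E$.
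\end{theorem}

\begin{proof}
By Corollary \ref{cor:dirac} we may assume that $\Phi$ fixes the Dirac measures. Let $u\in S$. By Lemma \ref{lem:lines}, $\Phi$ maps $\{\zeta_{s,u}\colon s\in\R\}$ onto $\{\zeta_{s,v}\colon s\in\R\}$ for some $v\in S$, which is unique up to sign. By \eqref{eq:kernel} the induced map of parameters preserves $|s-t|$, so it has the form $s\mapsto\pm s+c$. Exactly one of the two choices of $v$ gives the plus sign, and we call it $Ru$. This defines $R\colon S\to S$ and $c\colon S\to\R$ with
\[
\Phi(\zeta_{s,u})=\zeta_{s+c(u),Ru}\qquad(s\in\R,\ u\in S).
\]
Both $R$ and $c$ are odd, because $\Phi(\zeta_{s,-u})=\Phi(\zeta_{-s,u})=\zeta_{s-c(u),-Ru}$.

Apply \eqref{eq:kernel} to the pair $\zeta_{s+t,u}$, $\zeta_{t,v}$ and to its image under $\Phi$, and let $t\to\infty$. With $\alpha_+=\max\{\alpha,0\}$, we obtain
\begin{equation}\label{eq:key}
\inner uv_+\,e^{-|s|}=\inner{Ru}{Rv}_+\,e^{-|s+c(u)-c(v)|}\qquad(s\in\R,\ u,v\in S).
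\end{equation}

Comparing the maximal values of the two sides as functions of $s$ gives $\inner{Ru}{Rv}_+=\inner uv_+$. As $R$ is odd, it preserves inner products. Its positively homogeneous extension to $E$ is linear by (F4), and it is onto because $\Phi$ permutes the sets $\K_u$.

Comparing the points where the maxima are attained gives $c(u)=c(v)$ whenever $\inner uv>0$. So $c$ is locally constant on $S$, which is connected since $\dim E\geq2$. Being constant and odd, $c$ is zero.

Thus $\Phi(\zeta_{s,u})=R_\#\zeta_{s,u}$. By dilation (Lemma \ref{lem:lines}) and translation \eqref{eq:centre}, $\Phi$ agrees with $\Theta_R$ on all two-point measures. Lemma \ref{lem:half}, applied to $\Theta_R^{-1}\circ\Phi$, gives $\Phi=\Theta_R$.
\end{proof}

Theorems \ref{thm:not2} and \ref{thm:2} together are the Main Result. When $E=\R$ the sphere is disconnected, and the shift $c$ is the parameter of Kloeckner's exotic flow.

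\section{Isometric rigidity of $\Wo(M)$ under the strict triangle inequality}\label{s:strict}

In \cite{GTV2} the case $p<1$ is deduced from a more general result, \cite[Theorem 4.6]{GTV2}. We did not need it above, but Lemma \ref{lem:concave} leads to a short proof of it as well. We keep the induction on the size of the support from \cite{GTV2}, and carry out the inductive step with one Lipschitz function.

\begin{theorem}\label{thm:strict}
Let $(M,\rho)$ be a complete separable metric space satisfying \eqref{eq:strict}. Every isometry $\Phi$ of $\Wo(M)$ equals $\psi_\#$ for an isometry $\psi$ of $M$. In particular, the same holds for $\Wp(M)$ with $0<p<1$ over any complete separable metric space.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:dirac} we may assume that $\Phi$ fixes the Dirac measures. By (F1) it suffices to show that it fixes every finitely supported $\mu$. Let $a\neq b$ be atoms of $\mu$, with masses $s$ and $t$. The measures $\mu_a=\mu+t(\delta_a-\delta_b)$ and $\mu_b=\mu+s(\delta_b-\delta_a)$ have smaller supports, so by induction they are fixed.

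Put $g(x)=\frac12\big(\rho(x,b)-\rho(x,a)\big)$. Then
\[
g(x)-g(y)=\tfrac12\big(\rho(x,b)-\rho(y,b)\big)+\tfrac12\big(\rho(y,a)-\rho(x,a)\big)\leq\rho(x,y),
\]
and by \eqref{eq:strict} equality holds exactly when $x=y$ or $(x,y)=(a,b)$. For $\nu=\Phi(\mu)$ we have
\begin{align*}
\int g\dd(\mu_a-\nu)&\leq d(\mu_a,\nu)=d(\mu_a,\mu)\leq t\rho(a,b),\\
\int g\dd(\nu-\mu_b)&\leq d(\nu,\mu_b)=d(\mu,\mu_b)\leq s\rho(a,b).
\end{align*}
The left-hand sides add up to $(s+t)\rho(a,b)$, so equality holds throughout. An optimal coupling $(X,Y)$ of $\mu_a$ and $\nu$ therefore satisfies $X=Y$ or $(X,Y)=(a,b)$ almost surely. Its cost is $t\rho(a,b)$, so the second event has probability $t$. Hence $\nu=\mu_a-t\delta_a+t\delta_b=\mu$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
After a translation, $\mu$ has barycenter $0$. If $\mu=\delta_0$ and $Y\sim\nu$, let $\eta$ be the law of $2Y$. Then $d(\mu,\eta)=2d(\mu,\nu)$. The coupling $(Y,2Y)$ gives $d(\nu,\eta)\leq d(\mu,\nu)$, and the triangle inequality forces equality.

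Now let $r=d(\mu,\delta_0)>0$, and suppose that a suitable $\eta$ exists for $\nu=\delta_0$. For independent $X\sim\mu$ and $Z\sim\eta$, Minkowski's inequality gives
\[
2r=d(\mu,\eta)\leq\big(\Ex\norm{X-Z}^p\big)^{1/p}\leq\big(\Ex(\norm X+\norm Z)^p\big)^{1/p}\leq2r.
\]
So almost surely $\norm{X-Z}=\norm X+\norm Z$, that is, $\inner XZ=-\norm X\norm Z$. Taking expectations, we reach the contradiction $0=\inner{\Ex X}{\Ex Z}=-\Ex\norm X\,\Ex\norm Z<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:half}]
Every closed half-space has the form $H=\{x\colon\norm{x-a}\leq\norm{x-b}\}$ with $a\neq b$. Let $\mu\in\Wp(E)$, and put $\nu_\alpha=\alpha\delta_a+(1-\alpha)\delta_b$ for $0\leq\alpha\leq1$. Every coupling $(X,Y)$ of $\mu$ and $\nu_\alpha$ satisfies
\[
\Ex\norm{X-Y}^p\geq\int\min\{\norm{x-a}^p,\norm{x-b}^p\}\dd\mu(x).
\]
For $\alpha=\mu(H)$, equality is attained by sending $H$ to $a$ and its complement to $b$. For $\alpha>\mu(H)$, the event $\{X\notin H,\ Y=a\}$ has positive probability, so the inequality is strict, even for an optimal coupling. Thus $\mu(H)$ is the largest minimiser of $\alpha\mapsto d(\mu,\nu_\alpha)$. The isometry fixes every $\nu_\alpha$, so $\mu$ and its image give the same mass to $H$. They coincide by (F2).
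\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ort}]
If $V(\mu)\perp V(\nu)$, then $\inner XY=0$ in every coupling. Conversely, let $C(\mu,\nu)=0$. For Borel sets $A,B\subseteq E$, the two probability measures
\[
\Big(1\pm\big(\mathbf 1_A(x)-\mu(A)\big)\big(\mathbf 1_B(y)-\nu(B)\big)\Big)\dd\mu(x)\dd\nu(y)
\]
have marginals $\mu$ and $\nu$. Since $\mu$ and $\nu$ are centered, the integrals of $\inner xy$ against them are $\pm\int_{A\times B}\inner xy\dd\mu(x)\dd\nu(y)$. Both are at most $C(\mu,\nu)=0$, so both vanish. Taking for $A$ and $B$ small balls around $x_0\in\supp(\mu)$ and $y_0\in\supp(\nu)$, we get $\inner{x_0}{y_0}=0$.
\end{proof}

\end{document}
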